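\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\NN}{\mathbb{N}}

\title{Strong shape systems via homotopy lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 46M10; Secondary 46L85, 55P55}

\begin{document}

\begin{abstract}
We give a short proof of Thiel's theorem that a separable \ca{} is an inductive limit of semiprojective \ca{s} as soon as it is shape dominated by such a limit.
Apart from basic constructions, the only tool is the existence of quasicentral approximate units.
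The proof also identifies the building blocks: they are free products of the building blocks of the dominating algebra with one fixed projective \ca.
\end{abstract}

\maketitle

\section{Introduction}

Noncommutative shape theory describes a \ca{} through inductive systems that converge to it and have good lifting properties.
Blackadar \cite{Bla85} proved that every separable \ca{} is the limit of a \emph{shape system}, in which the connecting morphisms are semiprojective.
In a \emph{strong shape system}, the algebras themselves are semiprojective;
Section~\ref{sec:shape} contains the definitions.

\begin{qst}[{Blackadar, \cite[4.4]{Bla85}}]
Does every separable \ca{} admit a strong shape system?
\end{qst}

To our knowledge, this is still open.
Loring and Shulman gave a positive answer for cones \cite[Theorem~7.4]{LS12}, and Thiel did so for \ca{s} of trivial shape \cite{Thi19a}.
He then showed that the property passes to shape dominated algebras \cite[Theorem~4.4]{Thi19b}.
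We give a simpler proof of this result, with an explicit description of the building blocks.
Let $F$ be the universal \ca{} generated by a sequence of self-adjoint contractions.

\begin{thm*}[\ref{thm:main}]
Suppose that a separable \ca{} $A$ is shape dominated by a \ca{} with a strong shape system $(B_k)_k$.
Then $A$ has a strong shape system, and its terms can be taken to be free products $B_k\ast F$.
\end{thm*}

The proof in \cite{Thi19b}, which is the only one we know of, first constructs strong shape systems for certain mapping cylinders.
After adjoining a unit, it presents the cylinder by homogenized relations.
These are softened, and then lifted using theorems of Davidson \cite{Dav91} and of Loring and Shulman \cite[Theorem~3.2]{LS12}.
The unit is removed with a theorem of Enders \cite[Corollary~3.1.3]{End16}, and an iterated limit is collapsed by approximate intertwining \cite[Theorem~3.12]{Thi19a}.

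None of these steps is needed here.
Shape domination says that a connecting morphism $A_n\to A_{n+1}$ in a shape system for $A$ factors up to homotopy through some~$B_k$.
We extend $B_k\to A_{n+1}$ to a \emph{surjection} $B_k\ast F\to A_{n+1}$, so that the connecting morphism is homotopic to one that lifts.
A homotopy lifting theorem (Theorem~\ref{thm:lifting}) then shows that $A_{n-1}\to A_{n+1}$ lifts exactly.
Thus this morphism factors through the semiprojective algebra $B_k\ast F$, which is all that is required.

The lifting theorem has close predecessors.
Blackadar \cite[Theorem~5.1]{Bla16} proved homotopy lifting for semiprojective algebras, whereas we need it for semiprojective morphisms.
Carri\'on and Schafhauser \cite[Theorem~4.3]{CS23} treated such morphisms when the surjection is approximately decomposable.
Closest is the work of Shulman \cite[Theorem~11]{Shu25}, who combined mapping cylinders with quasicentral approximate units to lift homotopies to asymptotic morphisms.
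Our Lemma~\ref{lma:cylinder}, and with it Theorem~\ref{thm:lifting}, can be deduced from her result.
Her proof, however, again rests on a presentation of the cylinder by homogeneous relations.
We prove the lemma directly, by observing that the cylinder of a surjection $E\to D$ is a quotient of $C([0,1])\otimes E$, on which the formula of Connes and Higson \cite{CH90} defines the required morphism.
Running a homotopy along a quasicentral approximate unit is an idea that appears in \cite{Voi91}, our passage to an exact lift resembles the proof of \cite[Theorem~4.1]{Bla16}, and free products were used to make morphisms surjective in \cite[Section~4]{Thi19a}.

Section~\ref{sec:shape} fixes terminology.
Section~\ref{sec:cylinders} proves the lifting theorem, and Section~\ref{sec:sss} derives the main result from it.

\section{Shape theory}
\label{sec:shape}

In this section, we collect the definitions that we need from \cite{Bla85}, in the notation of \cite[Section~2]{Thi19b}.
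Morphisms are ${}^*$-homomorphisms, ideals are closed and two-sided, and $\simeq$ denotes homotopy.
We write $A^+$ for the forced unitization of $A$.

\begin{pgr}
\label{pgr:sp}
A morphism $\varphi\colon A\to B$ is \emph{semiprojective} if the following holds.
Whenever $J_0\subseteq J_1\subseteq\ldots$ are ideals in a \ca{} $C$ and $\sigma\colon B\to C/\overline{\bigcup_k J_k}$ is a morphism, $\sigma\circ\varphi$ lifts to a morphism $A\to C/J_k$ for some $k$.
In that case $\eta\circ\varphi$ is semiprojective for every morphism $\eta$ defined on $B$, as one sees by applying the definition to $\sigma\circ\eta$.
We call $A$ \emph{semiprojective} if $\id_A$ is.

Let $(A_n,\gamma_{n+1,n})_{n\in\NN}$ be an inductive system of separable \ca{s} with limit $A$, and write $\gamma_{m,n}\colon A_n\to A_m$ for the composed morphisms.
It is a \emph{shape system} for $A$ if all $\gamma_{n+1,n}$ are semiprojective, and a \emph{strong shape system} if all $A_n$ are semiprojective.
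By the observation above, strong shape systems are shape systems, and so are subsequences of shape systems.
Shape systems exist for all separable \ca{s} \cite[Theorem~4.3]{Bla85}.
\end{pgr}

\begin{pgr}
\label{pgr:domination}
For inductive systems $\mathcal{A}=(A_n,\gamma_{n+1,n})$ and $\mathcal{B}=(B_k,\theta_{k+1,k})$, we write $\mathcal{A}\precsim\mathcal{B}$ if there are indices $n_0<n_1<\ldots$ and $k_0<k_1<\ldots$ and morphisms
\[
A_{n_i}\xrightarrow{\ \alpha_i\ }B_{k_i}\xrightarrow{\ \beta_i\ }A_{n_{i+1}}
\quad\text{with}\quad
\beta_i\circ\alpha_i\simeq\gamma_{n_{i+1},n_i}\qquad(i\in\NN).
\]
For separable \ca{s}, $A$ is \emph{shape dominated} by $B$, written $A\precsim_{\Sh}B$, if $\mathcal{A}\precsim\mathcal{B}$ whenever $\mathcal{A}$ and $\mathcal{B}$ are shape systems for $A$ and $B$.
This holds if $A$ and $B$ are shape equivalent, and also if $A$ is homotopy dominated by $B$ \cite[Corollary~4.11]{Bla85}.
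\end{pgr}

\begin{rmk}
The definition in \cite{Thi19b} refers to `some, or equivalently every' pair of shape systems, and the proof there begins, as ours does, by applying it to a strong shape system for $B$.
To test domination on a single pair, one should ask that $\mathcal{A}$ be a retract of $\mathcal{B}$ in the ind-category of the homotopy category, since the relation $\mathcal{A}\precsim\mathcal{B}$ alone does not involve the $\theta_{k+1,k}$.
The retract condition is independent of the pair by \cite[Corollary~4.9]{Bla85}, and it implies $\mathcal{A}\precsim\mathcal{B}$.
It is therefore covered by our hypothesis.
\end{rmk}

\section{Mapping cylinders of surjections}
\label{sec:cylinders}

In this section, we show that a morphism which lifts up to homotopy lifts exactly once it is preceded by a semiprojective morphism.
Throughout, $\pi\colon E\to D$ is a surjective morphism between separable \ca{s}, and $I:=\ker(\pi)$.

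\begin{pgr}
\label{pgr:cylinder}
The \emph{mapping cylinder} of $\pi$ is
\[
Z_\pi:=\big\{(e,f)\in E\oplus C([0,1],D) : \pi(e)=f(0)\big\}.
\]
The morphism
\[
q\colon C([0,1],E)\to Z_\pi,\qquad q(g):=(g(0),\pi\circ g),
\]
has kernel $C_0((0,1],I)$, and it is surjective.
Indeed, let $(e,f)\in Z_\pi$.
The morphism $C([0,1],E)\to C([0,1],D)$ has dense range and is therefore onto, so $f=\pi\circ g$ for some~$g$.
Adding the constant $e-g(0)\in I$ to $g$ gives a preimage of $(e,f)$.
\end{pgr}

\begin{pgr}
\label{pgr:sequences}
Consider the \ca{}
\[
C:=\big\{(e_n)_n\in\ell^\infty(\NN,E) : \pi(e_0)=\pi(e_1)=\ldots\big\}.
\]
Let $J_k\subseteq C$ be the ideal of sequences in $I$ that vanish for $n\geq k$.
Then $J:=\overline{\bigcup_k J_k}$ consists of the null sequences in $I$.
Sending $(e_n)_n$ to the common value $\pi(e_n)$ induces a morphism $\varrho\colon C/J\to D$.
\end{pgr}

\begin{lma}
\label{lma:cylinder}
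There is a morphism $\omega\colon Z_\pi\to C/J$ such that $\varrho(\omega(e,f))=f(1)$ for all $(e,f)\in Z_\pi$.
\end{lma}
\begin{proof}
Since $E$ is separable, $I$ has a sequential quasicentral approximate unit \cite[Section~1]{Arv77}.
That is, there are positive contractions $u_n\in I$ with
\[
\|u_ne-eu_n\|\to0\quad(e\in E)
\qquad\text{and}\qquad
\|x-u_nx\|\to0\quad(x\in I).
\]
Let $u\in C/J$ be the class of $(u_n)_n$, and set $h:=1-u\in(C/J)^+$.
Let $\iota\colon E\to C/J$ be given by constant sequences.
The sequences $(u_ne-eu_n)_n$ and $(x-u_nx)_n$ belong to~$J$.
Hence $h$ is a positive contraction that commutes with $\iota(E)$ and annihilates $\iota(I)$.

Since $h$ commutes with $\iota(E)$, there is a morphism
\[
\Omega\colon C([0,1],E)=C([0,1])\otimes_{\max}E\to C/J,\qquad
\Omega(\xi\otimes e)=\xi(h)\iota(e).
\]
Since $h$ annihilates $\iota(I)$, we have $\xi(h)\iota(x)=0$ whenever $\xi(0)=0$ and $x\in I$.
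Thus $\Omega$ vanishes on $C_0((0,1],I)$, and by \ref{pgr:cylinder} we get $\Omega=\omega\circ q$ for a morphism $\omega\colon Z_\pi\to C/J$.

Finally, $\varrho(u)=0$ gives $\varrho(\Omega(\xi\otimes e))=\xi(1)\pi(e)$, and so $\varrho\circ\Omega=\pi\circ\ev_1$.
For $(e,f)=q(g)$, this means that $\varrho(\omega(e,f))=\pi(g(1))=f(1)$.
\end{proof}

\begin{thm}
\label{thm:lifting}
Let $\pi\colon E\to D$ be a surjective morphism between separable \ca{s}, and let $\varphi\colon A'\to A$ be a semiprojective morphism.
Let $\alpha\colon A\to E$ and $\gamma\colon A\to D$ be morphisms with $\pi\circ\alpha\simeq\gamma$.
Then there is a morphism $\lambda\colon A'\to E$ with $\pi\circ\lambda=\gamma\circ\varphi$.
\end{thm}
\begin{proof}
Choose a morphism $H\colon A\to C([0,1],D)$ with $\ev_0\circ H=\pi\circ\alpha$ and $\ev_1\circ H=\gamma$.
Then $(\alpha,H)$ is a morphism $A\to Z_\pi$.
With $\omega$ as in Lemma~\ref{lma:cylinder}, the morphism $\sigma:=\omega\circ(\alpha,H)\colon A\to C/J$ satisfies $\varrho\circ\sigma=\gamma$.

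Since $\varphi$ is semiprojective, $\sigma\circ\varphi$ lifts to a morphism $\psi\colon A'\to C/J_k$ for some $k$.
The coordinate map $(e_n)_n\mapsto e_k$ vanishes on $J_k$, so it induces a morphism $p_k\colon C/J_k\to E$.
Both squares below commute, the right one by the definition of $\varrho$:
\[
\xymatrix{
A' \ar[r]^-{\psi} \ar[d]_{\varphi} & C/J_k \ar[r]^-{p_k} \ar[d] & E \ar[d]^{\pi} \\
A \ar[r]_-{\sigma} & C/J \ar[r]_-{\varrho} & D\ .
}
\]
Hence $\lambda:=p_k\circ\psi$ satisfies $\pi\circ\lambda=\varrho\circ\sigma\circ\varphi=\gamma\circ\varphi$.
\end{proof}

\section{Strong shape systems}
\label{sec:sss}

In this section, we use free products to produce the surjections to which Theorem~\ref{thm:lifting} is applied, and we prove the main result.

\begin{pgr}
Let $F$ be the universal (nonunital) \ca{} generated by self-adjoint contractions $x_0,x_1,\ldots$.
For a \ca{} $S$, let $S\ast F$ be the full free product, which contains $S$ and $F$.
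A morphism $S\ast F\to D$ is the same as a morphism $S\to D$ together with a sequence of self-adjoint contractions in $D$.
\end{pgr}

\begin{lma}
\label{lma:free}
Let $S$ be a separable, semiprojective \ca.
Then $S\ast F$ is separable and semiprojective, and every morphism from $S$ to a separable \ca{} $D$ extends to a surjective morphism $S\ast F\to D$.
\end{lma}
\begin{proof}
The algebra $S\ast F$ is countably generated, hence separable.
Given a morphism $\sigma\colon S\ast F\to C/\overline{\bigcup_k J_k}$ as in \ref{pgr:sp}, lift $\sigma|_S$ to some $C/J_k$.
Each $\sigma(x_i)$ lifts to a self-adjoint contraction in the same algebra $C/J_k$:
apply the function $t\mapsto\max\{-1,\min\{t,1\}\}$ to any self-adjoint lift.
Together, these choices define a lift of~$\sigma$.

For the last claim, send $(x_i)_i$ to a dense sequence in the set of self-adjoint contractions of $D$.
\end{proof}

\begin{thm}
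\label{thm:main}
Suppose that $A\precsim_{\Sh}B$, where $A$ and $B$ are separable \ca{s} and $B$ has a strong shape system $(B_k,\theta_{k+1,k})$.
Then $A$ has a strong shape system, each term of which is of the form $B_k\ast F$.
\end{thm}
\begin{proof}
Choose a shape system $(A_n,\gamma_{n+1,n})$ for $A$.
By \ref{pgr:domination}, after passing to subsequences of both systems, there are morphisms $\alpha_n\colon A_n\to B_n$ and $\beta_n\colon B_n\to A_{n+1}$ with $\beta_n\circ\alpha_n\simeq\gamma_{n+1,n}$.

Let $n\geq1$.
By Lemma~\ref{lma:free}, $\beta_n$ extends to a surjective morphism $\pi_n\colon B_n\ast F\to A_{n+1}$.
Viewing $\alpha_n$ as a morphism into $B_n\ast F$, we have $\pi_n\circ\alpha_n\simeq\gamma_{n+1,n}$.
Since $\gamma_{n,n-1}$ is semiprojective, Theorem~\ref{thm:lifting} gives a morphism $\lambda_n\colon A_{n-1}\to B_n\ast F$ with
\[
\pi_n\circ\lambda_n=\gamma_{n+1,n}\circ\gamma_{n,n-1}=\gamma_{n+1,n-1}.
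\]
Now consider the inductive system
\[
A_0\xrightarrow{\ \lambda_1\ }B_1\ast F\xrightarrow{\ \pi_1\ }
A_2\xrightarrow{\ \lambda_3\ }B_3\ast F\xrightarrow{\ \pi_3\ }
A_4\xrightarrow{\ \lambda_5\ }\ldots\ .
\]
Along the terms $A_{2n}$, its limit is $A$.
Hence $A\cong\varinjlim_n(B_{2n+1}\ast F)$, and these algebras are separable and semiprojective by Lemma~\ref{lma:free}.
\end{proof}

In particular, having a strong shape system is invariant under shape equivalence and under homotopy equivalence.
Applying the theorem to a constant system, we obtain:

\begin{cor}
\label{cor:constant}
A separable \ca{} that is shape dominated by a separable, semiprojective \ca{} $S$ is an inductive limit of copies of $S\ast F$.
\end{cor}

\begin{exa}
For $S=0$, Corollary~\ref{cor:constant} shows that every separable \ca{} of trivial shape, such as the cone over a separable \ca, is an inductive limit of copies of $F$.
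Since self-adjoint contractions lift, $F$ is projective.
We thus recover the decompositions into projective \ca{s} from \cite[Theorem~7.4]{LS12} and \cite[Section~4]{Thi19a}.

The mapping cylinder of a morphism from $S$ to a separable \ca{} is homotopy equivalent to $S$.
Hence the corollary also contains \cite[Theorem~3.6]{Thi19b}, on which the original proof was built.
\end{exa}

\end{document}
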